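\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\newcommand{\p}{\partial}
\newcommand{\ee}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[Nonuniform Dependence via Entropy Waves]{Nonuniform dependence for
compressible gas dynamics on $\rr^2$: A short proof via entropy waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmes, Keyfitz and T\i\u glay showed that the data-to-solution map of the
compressible Euler equations is not uniformly continuous in $H^s(\rr^2)$,
$s>2$. We give a short proof, based on explicit traveling waves and the finite
speed of propagation. It applies to every ball of data on which the map is
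defined, and at every nonzero time.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns classical solutions of the Euler equations for an ideal gas
in the plane,
\begin{equation}\label{euler}
\begin{cases}
\rho_t+u\rho_x+v\rho_y+(\rho_0+\rho)(u_x+v_y)=0\\
u_t+uu_x+vu_y+h_x+\frac{h_0+h}{\rho_0+\rho}\rho_x=0\\
v_t+uv_x+vv_y+h_y+\frac{h_0+h}{\rho_0+\rho}\rho_y=0\\
h_t+uh_x+vh_y+(\gamma-1)(h_0+h)(u_x+v_y)=0\,.
\end{cases}
\end{equation}
The constants $\gamma>1$ and $\rho_0,h_0>0$ are fixed. The gas has density
$\rho_0+\rho$, velocity $(u,v)$ and pressure $p=(\rho_0+\rho)(h_0+h)$, and the
unknown $U=(\rho,u,v,h)$ takes its values in
\[
G=\{U\in\rr^4:\ \rho>-\rho_0,\ h>-h_0\}\,.
\]

The Cauchy problem is locally well posed in $H^s=H^s(\rr^2)$ for $s>2$; see Kato
\cite{k}, Majda \cite{m} or Taylor \cite[Chapter 16]{taylor}. That is, for data
in a bounded subset of $(H^s)^4$ with values in a fixed compact subset of $G$,
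there is a common time $T>0$ for which \eqref{euler} has a unique $G$-valued
solution
\begin{equation}\label{class}
U\in C\big([-T,T];(H^s)^4\big)\cap C^1\big([-T,T];(H^{s-1})^4\big)\,,
\end{equation}
and this solution is a continuous function of the data. We need this theory only
to know that there is a data-to-solution map to speak of.

Holmes, Keyfitz and T\i\u glay \cite{hkt} proved that the continuity is not
uniform. They adapted the high-low frequency approximate solutions used by Koch
and Tzvetkov \cite{kt} for the Benjamin-Ono equation and by Himonas and
Misio\l ek \cite{hm} for incompressible flow. Most of the work in \cite{hkt} goes
into comparing approximate and actual solutions, by means of residual,
commutator and reciprocal estimates, an energy estimate in a fractional Sobolev
space, and interpolation. Our purpose is to prove their theorem without these
steps, in the following form.

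\begin{theorem}\label{main}
Let $s>2$ and $T>0$. Let $\B\subset(H^s)^4$ be any set with nonempty interior,
consisting of data whose solutions exist on $[-T,T]$ in the class \eqref{class}.
Then the data-to-solution map of \eqref{euler} is not uniformly continuous from
$\B$ to $C([-T,T];(H^s)^4)$. More precisely, there are a constant $c>0$ and
solutions $U_{1,n}$, $U_{-1,n}$ with data in $\B$ such that
\begin{align}
&\lim_{n\to\infty}\|U_{1,n}(0)-U_{-1,n}(0)\|_s=0\,,\label{close}\\
&\liminf_{n\to\infty}\|U_{1,n}(t)-U_{-1,n}(t)\|_s\ge c
\qquad\text{for each } t \text{ with } 0<|t|\le T\,.\label{apart}
\end{align}
\end{theorem}

The theorem in \cite{hkt} is worded for ``any bounded subset''. Some restriction
on the set is implicit there, since a continuous map is uniformly continuous on
compact sets. What is proved in \cite{hkt} is the existence of two bounded
sequences satisfying \eqref{close}, and \eqref{apart} with a multiple of
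$|\sin t|$ in place of $c$. Theorem \ref{main} contains that statement, and it
places the data in a ball of arbitrary center and arbitrarily small radius.

The proof rests on the fact that a gas at constant pressure, moving with
constant velocity, carries any density profile along unchanged. These are the
classical entropy waves. A bump of width $1/n$ carried with velocity $n^{-1/2}$
soon separates from the same bump carried with velocity $-n^{-1/2}$. A constant
velocity is not in $H^s$, so we cut it off far from the bump. Because signals
travel at finite speed, the cutoff has no effect at all near the bump, and no
error remains to be estimated.

Several of these ideas have been used before. On the torus, where no cutoff is
needed, Keyfitz and T\i\u glay \cite{KeTi} observed that exact traveling shear
waves of \eqref{euler} exhibit nonuniform dependence, as do the periodic
incompressible flows of \cite{hm}. For the incompressible equations on $\rr^d$,
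Inci \cite{inci} proved that uniform continuity fails on every open set, by a
Lagrangian argument. Our data are arranged like his: a narrow bump and a small
velocity are added to a compactly supported datum, with the bump far from its
support. Bourgain and Li \cite{bl} treated the same equations by a localized
Galilean boost, and our cut-off velocity is such a boost. Related results are in
Li, Yu and Zhu \cite{lyz} and Misio\l ek, Vu and Yoneda \cite{mvy}, and the
subject goes back to Kato's example for Burgers' equation \cite{k}. What we add
is the observation that, for \eqref{euler}, the localized boost of an entropy
wave can be computed exactly in the only region that matters.

Section \ref{two} records two elementary properties of the Sobolev norm, and
Section \ref{three} contains the proof of Theorem \ref{main}.

\section{Preliminary Results and Notation}\label{two}
We write $\x=(x,y)$ and $D_R=\{|\x|\le R\}$, and we set
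\[
\|f\|_s^2=\int_{\rr^2}(1+|\xi|^2)^s|\wh f(\xi)|^2\,d\xi\,,\qquad
\|f\|_{\dot H^s}^2=\int_{\rr^2}|\xi|^{2s}|\wh f(\xi)|^2\,d\xi\,,
\]
for scalar or vector valued $f$. Throughout, $s>2$ is fixed. By the Sobolev
embedding theorem, functions in the class \eqref{class} belong to
$C^1(\rr^2\times[-T,T])$. For $n\ge1$ we use the rescaling
\[
f^{[n]}(\x)=n^{1-s}f(n\x)\,.
\]

\begin{lemma}\label{sobolev}
For $f\in H^s$, $n\geq 1$ and $\zeta\in C_c^\infty(\rr^2)$ we have
\begin{gather}
\|f\|_{\dot H^s}\le\|f^{[n]}\|_s\le\|f\|_s\,,\label{scale}\\
\|\zeta f\|_s\le C_\zeta\|f\|_s\,,\label{cut}
\end{gather}
where $C_\zeta>0$ depends only on $\zeta$ and $s$.
\end{lemma}

\begin{proof}
The Fourier transform of $f^{[n]}$ is $n^{-1-s}\wh f(\xi/n)$. Hence
$\|f^{[n]}\|_s^2=\int(n^{-2}+|\xi|^2)^s|\wh f(\xi)|^2\,d\xi$, which gives
\eqref{scale}. For \eqref{cut}, insert
$1+|\xi|^2\le2(1+|\xi-\eta|^2)(1+|\eta|^2)$ in the convolution
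$\wh\zeta*\wh f$ and apply Young's inequality.
\end{proof}

\section{Proof of Nonuniform Dependence}\label{three}

\subsection{Symmetrized system and domain of dependence}
Write \eqref{euler} as $U_t+A(U)U_x+B(U)U_y=0$; the matrices $A$ and $B$ are
smooth on $G$. We use the same symmetrizer as \cite{hkt},
\[
A_0(U)=\operatorname{diag}\left(\frac{h_0+h}{\rho_0+\rho},\ \rho_0+\rho,\
\rho_0+\rho,\ \frac{\rho_0+\rho}{(\gamma-1)(h_0+h)}\right),
\]
which is positive definite on $G$. The matrix $A_1=A_0A$ is symmetric: its only
nonzero off-diagonal entries are $h_0+h$ in positions $(1,2)$, $(2,1)$, and
$\rho_0+\rho$ in positions $(2,4)$, $(4,2)$. The same holds for $B_1=A_0B$, with
the index $3$ in place of $2$.

The next lemma is the classical local uniqueness argument for symmetric systems
(see Friedrichs \cite{fr}). We include the proof to make clear that the speed
$\lambda$ is determined by just one of the two solutions.

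\begin{lemma}[Domain of dependence]\label{cone}
For each compact set $K\subset G$ there is a $\lambda>0$ with the following
property. Let $U,W\in C^1(\rr^2\times[-T,T];G)$ solve \eqref{euler}, let $W$ take
its values in $K$, and let $L>0$. If $U=W$ on $D_{L+\lambda T}$ at $t=0$, then
$U=W$ on $D_L\times[-T,T]$.
\end{lemma}

\begin{proof}
The difference $\E=U-W$ satisfies
\[
\E_t+A(W)\E_x+B(W)\E_y=F\,,\qquad
F=\big(A(W)-A(U)\big)U_x+\big(B(W)-B(U)\big)U_y\,.
\]
Put $e=\E\cdot A_0(W)\E$ and $q=\big(\E\cdot A_1(W)\E,\ \E\cdot B_1(W)\E\big)$.
Since $K$ is compact, $e$ is comparable to $|\E|^2$, and $|q|\le\lambda e$ for
some $\lambda>0$ that depends only on $K$. On the compact set
$D_{L+\lambda T}\times[-T,T]$, the first derivatives of $U$ and $W$ are bounded,
and $|F|$ is at most a constant times $|\E|$. On that set, by symmetry of the
matrices,
\[
e_t+\operatorname{div}q=2\E\cdot A_0(W)F
+\E\cdot\big(A_0(W)_t+A_1(W)_x+B_1(W)_y\big)\E\le Ce\,,
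\]
where $C$ may depend on $U$ and $W$. For $0\le t\le T$ let
$\Omega_t=D_{L+\lambda(T-t)}$, with outer normal $\nu$. The divergence theorem
gives
\[
\frac{d}{dt}\int_{\Omega_t}e
=\int_{\Omega_t}(e_t+\operatorname{div}q)-\int_{\p\Omega_t}(\lambda e+q\cdot\nu)
\le C\int_{\Omega_t}e\,.
\]
As $\int_{\Omega_0}e=0$, Gr\"onwall's inequality shows that $\E(t)=0$ on
$\Omega_t\supset D_L$. Reversing time changes only the signs of $A$ and $B$, so
the same argument applies for $t\le0$.
\end{proof}

\subsection{Exact solutions}\label{exact}
Fix a nonzero $\psi\in C_c^\infty(\rr^2)$, supported in $D_1$, with
$0\le\psi\le1$. For an amplitude $a\in(0,1]$, to be chosen below, let
\[
r_n=a\psi^{[n]}\,,\qquad k_n=-\frac{h_0r_n}{\rho_0+r_n}\,,
\]
so that $(\rho_0+r_n)(h_0+k_n)=\rho_0h_0$. For $\omega=\pm1$ define
\begin{equation}\label{wave}
U^{\omega,n}(x,y,t)=\Big(r_n\big(x-\tfrac{\omega t}{\sqrt n},y\big),\
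\tfrac{\omega}{\sqrt n},\ 0,\ k_n\big(x-\tfrac{\omega t}{\sqrt n},y\big)\Big)\,.
\end{equation}
This is an exact solution of \eqref{euler}. Indeed, $\p_t+u\p_x+v\p_y$
annihilates each component. The remaining terms are multiples of $u_x+v_y$ in the
first and last equations, and equal $\nabla p/(\rho_0+\rho)$ in the other two.
They vanish because the velocity and the pressure are constant.

Since $0\le r_n\le1$, all of these solutions take values in the compact set
\[
K=\Big\{\Big(r,\,w,\,0,\,-\frac{h_0r}{\rho_0+r}\Big):\ 0\le r\le1,\ |w|\le1\Big\}
\subset G\,.
\]
Let $\lambda$ be the speed that Lemma \ref{cone} assigns to $K$, and set
$R=T+2+\lambda T$.

Next, $k_n=-ah_0\big(\psi/(\rho_0+\theta\psi)\big)^{[n]}$ with
$\theta=an^{1-s}\in(0,1]$. Therefore \eqref{scale} gives
\begin{equation}\label{size}
\|r_n\|_s+\|k_n\|_s\le aM\,,\qquad
M=\|\psi\|_s+h_0\sup_{0\le\theta\le1}
\Big\|\frac{\psi}{\rho_0+\theta\psi}\Big\|_s\,.
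\end{equation}
Here $M$ is finite, because the functions $\psi/(\rho_0+\theta\psi)$ are
supported in $D_1$ and their derivatives of each order are bounded uniformly
in $\theta$.

\subsection{Boundedness and convergence of the initial data}\label{data}
Test functions are dense in $H^s$, so $\B$ contains a ball of some radius
$2\ee>0$ centered at some $\Phi\in(C_c^\infty)^4$. The equations and the norms
are invariant under translations, so we may place the origin of $\rr^2$ far from
the support of $\Phi$ and assume that $\Phi=0$ on $D_R$. Fix
$\chi\in C_c^\infty(\rr^2)$ with $\chi=1$ on $D_R$, take $a=\min\{1,\ee/M\}$, and
prescribe the data
\begin{equation}\label{init}
U_{\omega,n}(0)=\Phi+\Big(r_n,\ \frac{\omega}{\sqrt n}\,\chi,\ 0,\ k_n\Big)\,.
\end{equation}
By \eqref{size}, $\|U_{\omega,n}(0)-\Phi\|_s\le\ee+n^{-1/2}\|\chi\|_s$, so these
data lie in $\B$ for all large $n$. For such $n$, let $U_{\omega,n}$ be the
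corresponding solutions on $[-T,T]$. We have
\begin{equation}\label{initdiff}
\|U_{1,n}(0)-U_{-1,n}(0)\|_s=2n^{-1/2}\|\chi\|_s\,.
\end{equation}

\subsection{Nonuniform convergence}\label{final}
It remains to read off the solutions near the bump.

\begin{proof}[Proof of Theorem \ref{main}]
The limit \eqref{close} follows from \eqref{initdiff}. At $t=0$ the functions
\eqref{wave} and \eqref{init} agree on $D_R$. By Lemma \ref{cone} with $L=T+2$,
\[
U_{\omega,n}=U^{\omega,n}\quad\text{on }D_{T+2}\times[-T,T]\,.
\]
Fix $\zeta\in C_c^\infty(\rr^2)$, supported in $D_{T+2}$ and equal to $1$ on
$D_{T+1}$. For $|t|\le T$ the first component of $U^{\omega,n}(t)$ is supported
in $D_{T+1}$. Hence the first components $\rho_{\omega,n}$ of the solutions
$U_{\omega,n}$ satisfy, on the whole plane,
\[
\zeta\,\big(\rho_{1,n}(t)-\rho_{-1,n}(t)\big)=a\,g^{[n]}\,,\qquad
g(x,y)=\psi(x-\sqrt n\,t,y)-\psi(x+\sqrt n\,t,y)\,.
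\]
Applying \eqref{cut} and then \eqref{scale}, we obtain
\[
C_\zeta^2\,\|U_{1,n}(t)-U_{-1,n}(t)\|_s^2\ge a^2\|g\|_{\dot H^s}^2
=2a^2\int_{\rr^2}\big(1-\cos(2\sqrt n\,t\,\xi_1)\big)\,
|\xi|^{2s}|\wh\psi(\xi)|^2\,d\xi\,.
\]
For $t\ne0$, the Riemann-Lebesgue lemma shows that the right side tends to
$2a^2\|\psi\|_{\dot H^s}^2$ as $n\to\infty$. This proves \eqref{apart} with
$c=\sqrt2\,a\|\psi\|_{\dot H^s}/C_\zeta>0$.
\end{proof}

\begin{remark}
The examples in \cite{hkt} are isentropic, and it is their velocities that
separate. The argument above gives such examples too if the density bump is
replaced by a circular vortex. Take $\varphi\in C_c^\infty((-1,1))$ with
$\varphi(0)\ne0$. For $0\le\theta\le\theta_0$, with $\theta_0>0$ small, define
$W_\theta=(\rho,u,v,h)$ by
\[
(u,v)=\theta\varphi(|\x|^2)(-y,x)\,,\quad
h=-\frac{\gamma-1}{2\gamma}\,\theta^2\int_{|\x|^2}^\infty\varphi^2\,,\quad
1+\frac{\rho}{\rho_0}=\Big(1+\frac{h}{h_0}\Big)^{\frac1{\gamma-1}}.
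\]
This is a steady isentropic solution supported in $D_1$. The first and last
equations of \eqref{euler} hold by radial symmetry, and the other two reduce to
$\frac{\gamma}{\gamma-1}\nabla h=\theta^2\varphi(|\x|^2)^2\,\x$. In place of
\eqref{wave}, use the solution
\[
W_\theta(nx-\omega\sqrt n\,t,\,ny)+(0,\omega/\sqrt n,0,0)\,,\qquad
\theta=an^{1-s},\quad 0<a\le\theta_0\,.
\]
Its values stay in a fixed compact subset of $G$, and the analogue of
\eqref{size} holds because $W_\theta/\theta$ is bounded in every $C^k$. Sections
\ref{data} and \ref{final} then apply with $v$ in place of $\rho$ and
$x\varphi(|\x|^2)$ in place of $\psi$. When $\B$ is a ball about zero we may take
$\Phi=0$, and the data are isentropic.
\end{remark}

\end{document}
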